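\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\mv}[1]{\mathrel{\stackrel{#1}{\rightarrow}}}
\newcommand{\wmv}[1]{\mathrel{\stackrel{#1}{\Rightarrow}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Cou}{\mathrm{Cou}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\SRS}{\mathrm{SRS}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SC}{\mathrm{SC}}

\begin{document}

\title{On Finite Bases across the Weak Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, for every alphabet, whether the process algebra BCCS has a finite basis modulo the weak versions of readiness, revivals, failure trace, ready trace, ready simulation, coupled simulation and contrasimulation semantics. With earlier results, this gives a weak counterpart of the known classification for the linear time--branching time spectrum. The two classifications agree whenever there are at least two actions. We also take up the question of Chen, Fokkink and van Glabbeek whether a general theorem links concrete and weak axiomatizability. We prove such a theorem for lifting negative results, and show that finite bases do not lift in general.
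\end{abstract}

\section{Introduction}

A behavioral semantics prescribes which states of a labeled transition system are to be identified, and an axiomatization allows one to make these identifications by calculation. An axiomatization is \emph{ground-complete} if it derives all valid equations between closed terms. It is a \emph{basis} if it derives all valid equations, also those containing variables. A first test for a semantics is whether it has a finite basis over the algebra of finite trees. For concrete semantics this algebra is BCCSP. For weak semantics it is BCCS, which adds the silent action $\tau$.

For the concrete semantics in van Glabbeek's spectrum \cite{Gla01} the question has been answered \cite{Gro90,BFN03,AFGI04,CFLN08}. In the weak spectrum \cite{Gla93}, finite bases have long been known for weak, delay, $\eta$- and branching bisimilarity \cite{Mil89,Gla93a}. Chen, Fokkink and van Glabbeek \cite{CFG08} dealt with weak failures and weak impossible futures. They found the same answers as in the concrete case, and asked for a general theorem relating the (non)axiomatizability of concrete and weak semantics. In \cite{CFG15} they translate concrete axiomatizations into weak ones, under a syntactic condition on the axioms, for semantics at least as coarse as impossible futures. Aceto et al.\ \cite{ADGI14} treat weak simulation, weak completed simulation, and a form of ready simulation in which the enabled actions are compared in all states.

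To our knowledge the problem has remained open for the middle of the spectrum. This part includes refusal testing \cite{Phi87} and the revivals, acceptances and ready trace models of CSP \cite{Ros09}. It presents two obstacles. First, non-initial $\tau$'s cannot be eliminated, as they are in \cite{CFG15}. Second, variables also range over unstable processes, so that concrete laws may fail. For example, if the alphabet $A$ is finite, then $\sum_{a\in A}ax_a\preccurlyeq\sum_{a\in A}ax_a+y$ holds in concrete readiness semantics, but it fails in the weak version for $y=\tau\nil$.

We settle these cases, for all alphabets, and for preorders as well as equivalences. Tab.~\ref{tab:main} shows the outcome.

\begin{table}[t]
\centering
\begin{tabular}{l|c|ccc|l}
 & ground- & \multicolumn{3}{c|}{basis} & \\
 & complete & $|A|=1$ & $1<|A|<\infty$ & $|A|=\infty$ & \\ \hline
weak, delay, $\eta$-, branching bisim. & $+$ & $+$ & $+$ & $+$ & \cite{Mil89,Gla93a}\\
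coupled simulation, contrasimulation & $+$ & $+$ & $+$ & $+$ & here\\
2-nested sim., (im)possible futures & $-$ & $-$ & $-$ & $-$ & \cite{CFG08,CFG15}\\
ready simulation (two versions) & $+$ & $-$ & $-$ & $+$ & here\\
completed simulation & $+$ & $-$ & $-$ & $-$ & \cite{ADGI14}\\
simulation & $+$ & $+$ & $-$ & $+$ & \cite{ADGI14}\\
ready traces & iff $|A|<\infty$ & $-$ & $-$ & $-$ & here\\
failure traces & $+$ & $-$ & $-$ & $+$ & here\\
readiness & $+$ & $+$ & $-$ & $+$ & here\\
revivals & $+$ & $+$ & $+$ & $+$ & here\\
failures, completed traces, traces & $+$ & $+$ & $+$ & $+$ & \cite{CFG08,CFG15}
\end{tabular}
\medskip
\caption{Existence of finite axiomatizations for weak congruences over BCCS$(A)$}\label{tab:main}
\end{table}

All our positive results come from one completeness lemma, which needs no normal forms. It yields ground-completeness as a special case. That case is not the point here: ground-complete axiomatizations of coupled simulation and contrasimulation are in \cite{PS94,VM01}, and proof systems for some of the other semantics exist in richer languages, e.g.\ \cite{Phi87}. For the negative results on finite alphabets we give two arguments. One covers every precongruence between ready simulation and failure traces. The other, for readiness, uses projective planes.

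Finally we turn to the question raised in \cite{CFG08}. We show how to turn an axiomatization of a weak semantics into one of its concrete restriction, which is the direction that \cite{CFG15} does not provide. The construction works for any precongruence that is compatible with the removal of $\tau$'s. It preserves bounded depth, and it preserves finiteness for all semantics at least as coarse as possible worlds. So negative results lift from concrete to weak semantics. (Moller's negative result on parallel composition was lifted by a different method in \cite{AACIL21}.) In contrast, for every alphabet there is a finitely based concrete semantics with a weak version that is not finitely based. For a singleton alphabet, failure traces and ready traces are examples.

We do not classify all the variants in \cite{Gla93}. In the new rows of Tab.~\ref{tab:main}, menus and refusals are observed in stable states, as is customary. Observations in unstable states are only considered in Sec.~\ref{sec:link}. We omit possible worlds semantics, of which we know no established weak version.

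\section{Preliminaries}\label{sec:prelim}

Let $A$ be a nonempty countable \emph{alphabet} of visible actions $a,b,c$, let $\tau\notin A$, and let $V$ be a countably infinite set of variables $x,y,z$. The terms of BCCS$(A)$ are given by
\[ t ::= \nil \mid at \mid \tau t \mid t+t \mid x~. \]
Those without $\tau$ are the BCCSP$(A)$ terms. We use $p,q$ for closed terms. The transitions are $\alpha t\mv{\alpha}t$ for $\alpha\in A\cup\{\tau\}$, and a sum has the transitions of its two arguments. Variables have no transitions. A term is \emph{stable} if it has no $\tau$-transition, and \emph{deadlocked} if it has no transition at all.

We write $\Rightarrow$ for a possibly empty sequence of $\tau$-transitions, and $\wmv{w}$ for $\Rightarrow\mv{a_1}\Rightarrow\cdots\mv{a_n}\Rightarrow$, where $w=a_1\cdots a_n$. If $t\wmv{w}u$, then $w$ is a \emph{trace} of $t$. It is a \emph{completed trace} if $u$ is deadlocked. Put
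\[ D_a(t)=\{u\mid t\Rightarrow\mv{a}u\},\qquad \I(t)=\{a\in A\mid D_a(t)\neq\emptyset\}. \]
We call $\I(t)$ the \emph{menu} of $t$. The \emph{depth} $|t|$ is the length of a longest trace of $t$. The depth of an occurrence of a subterm is the number of visible prefixes above it. For a finite nonempty set $Q$ of terms, $\sqcap Q$ denotes $\sum_{u\in Q}\tau u$.

As in \cite{Gro90,CFG08}, it is useful to regard variables as actions. Let $t^\circ$ be the closed term over the alphabet $A\cup V$ obtained by replacing each variable $x$ in $t$ by $x\nil$. Put $L(t)=\I(t^\circ)\subseteq A\cup V$.

An (in)equation is \emph{valid} for a relation on closed terms if all its closed instances belong to the relation. An axiomatization $E$ is \emph{sound} if its axioms are valid. A sound $E$ is \emph{ground-complete} if it derives all valid closed (in)equations, and a \emph{basis} if it derives all valid (in)equations. If $A$ is infinite, action names in axioms are read as variables ranging over $A$. An equation counts as two inequations. Every derivation can be arranged as a chain of \emph{steps} $C[\sigma(t)]\preccurlyeq C[\sigma(u)]$, with $t\preccurlyeq u$ an axiom, $\sigma$ a substitution and $C$ a context. All axiomatizations are assumed to contain
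\[ \text{A1-4}\qquad x+y\approx y+x,\quad (x+y)+z\approx x+(y+z),\quad x+x\approx x,\quad x+\nil\approx x. \]
We identify terms that are equal by A1-4. So each term is a sum of \emph{summands} $\alpha t$ and $x$.

\begin{definition}[Decorated traces]\rm
Let $p$ be a closed term. The symbol $\bullet$ stands for the absence of an observation.
\begin{itemize}
\item If $p\wmv{w}p'$ with $p'$ stable, then $(w,\I(p'))$ is a \emph{ready pair} of $p$. Moreover, $(w,B,c)$ is a \emph{revival} of $p$ for all $B\subseteq A\setminus\I(p')$ and $c\in\I(p')\cup\{\bullet\}$.
\item Let $p\Rightarrow p_0\mv{a_1}\Rightarrow p_1\mv{a_2}\cdots\mv{a_n}\Rightarrow p_n$. For each $i$, let $B_i=\bullet$, or let $B_i\subseteq A$ and $p_i$ be stable. Then $B_0a_1B_1\cdots a_nB_n$ is a \emph{ready trace} of $p$ if $B_i=\I(p_i)$ whenever $B_i\neq\bullet$. It is a \emph{failure trace} of $p$ if $B_i\cap\I(p_i)=\emptyset$ whenever $B_i\neq\bullet$.
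\end{itemize}
The preorders $\leq_\R$, $\leq_\Rev$, $\leq_\RT$ and $\leq_\FT$ are given by inclusion of ready pairs, revivals, ready traces and failure traces, respectively.
\end{definition}

\begin{definition}[Simulations]\rm
A relation $\mathcal S$ on closed terms is a \emph{weak simulation} if $p\,\mathcal S\,q$ and $p\wmv{w}p'$ imply $q\wmv{w}q'$ for some $q'$ with $p'\,\mathcal S\,q'$. We define four preorders, each as the largest relation $\mathcal S$ with the stated property.
\begin{itemize}
\item \emph{Ready simulation} $\leq_\RS$: $\mathcal S$ is a weak simulation, and if $p\,\mathcal S\,q$ with $p$ stable, then $q\Rightarrow q'$ for a stable $q'$ with $\I(p)=\I(q')$ and $p\,\mathcal S\,q'$.
\item \emph{Stable ready simulation} $\leq_\SRS$ (cf.\ \cite{BJ23}): if $p\,\mathcal S\,q$ and $p\wmv{w}p'$ with $p'$ stable, then $q\wmv{w}q'$ for a stable $q'$ with $\I(p')=\I(q')$ and $p'\,\mathcal S\,q'$.
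\item \emph{Coupled simulation} $\leq_\Cou$: $\mathcal S$ is a weak simulation, and if $p\,\mathcal S\,q$, then $q\Rightarrow q'$ for some $q'$ with $q'\,\mathcal S\,p$.
\item \emph{Contrasimulation} $\leq_\Con$: if $p\,\mathcal S\,q$ and $p\wmv{w}p'$, then $q\wmv{w}q'$ for some $q'$ with $q'\,\mathcal S\,p'$.
\end{itemize}
\end{definition}

Let $X$ range over these eight semantics. We write $p\sqsubseteq_X q$ if $p\leq_X q$ and $p,q$ are both stable or both unstable. We write $p\equiv_X q$ if $p\sqsubseteq_X q\sqsubseteq_X p$.

The following facts are standard, and are checked directly from the definitions. Each $\leq_X$ contains weak bisimilarity, implies inclusion of traces and of completed traces, and is unaffected by enlarging the alphabet. If $p\Rightarrow p'$, then $p'\leq_X p$. We have ${\leq_\RS}\subseteq{\leq_\SRS}\subseteq{\leq_\RT}\subseteq{\leq_\FT}$. Each $\equiv_X$ is a congruence, and $\sqsubseteq_X$ is a precongruence unless $X$ is $\Cou$ or $\Con$. On BCCSP terms, $\equiv_\Cou$ and $\equiv_\Con$ are bisimilarity, $\equiv_\RS$ and $\equiv_\SRS$ are ready simulation equivalence, and the other four are their concrete namesakes.

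\begin{lemma}\label{lem:traces}
If $t\leq_X u$ is valid, then every trace of $t^\circ$ is a trace of $u^\circ$. In particular, $L(t)\subseteq L(u)$.
\end{lemma}

\begin{proof}
For traces in $A^*$, substitute $\nil$ for all variables. For a trace $wx$, take $a\in A$ and $n>|u|$. Let $\sigma(x)=a^n\nil$, and $\sigma(y)=\nil$ for $y\neq x$. Then $wa^n$ is a completed trace of $\sigma(t)$, and hence of $\sigma(u)$. As $n>|u|$, it has the form $w'a^n$ with $w'x$ a trace of $u^\circ$. So $w'=w$. \qed
\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:main}
The congruence $\equiv_X$ has a finite ground-complete axiomatization, except when $X=\RT$ and $|A|=\infty$. It has a finite basis if and only if
\begin{enumerate}
\item $X\in\{\Cou,\Con,\Rev\}$; or
\item $X\in\{\RS,\SRS,\FT\}$ and $|A|=\infty$; or
\item $X=\R$ and $|A|\in\{1,\infty\}$.
\end{enumerate}
For $X\notin\{\Cou,\Con\}$, the same statements hold for $\sqsubseteq_X$.
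\end{theorem}
The positive claims are Theorems~\ref{thm:inf} and~\ref{thm:fin}. The negative claims are Theorems~\ref{thm:ft} and~\ref{thm:ready} and Cor.~\ref{cor:rt}.

\section{Finite Bases for Weak Semantics}\label{sec:pos}

\subsection{Axioms}

We abbreviate the equation $t+u\approx u$ to $t\ll u$, and say that $u$ \emph{absorbs} $t$. Our axioms are listed in Tab.~\ref{tab:ax}. T1-3 are Milner's $\tau$-laws \cite{Mil89}, and T4 is due to Parrow and Sj\"odin \cite{PS94}. T5 and Der occur in the theory of testing and failures \cite{DH84,CFG08}. Sim, Uni and Uni$_B$ are $\tau$-prefixed forms of concrete laws \cite{Gla01,BFN03}. The axiom Rev$_B$ plays the role that WF$_A$ has in \cite{CFG08}.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}rcl}
T1 & $a\tau x$ & $\approx$ & $ax$\\
T2 & $x$ & $\ll$ & $\tau x$\\
T3 & $ax$ & $\ll$ & $a(\tau x+y)$\\
T4 & $\tau(\tau x+y)$ & $\approx$ & $\tau x+y$\\
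T5 & $a(\tau x+\tau y)$ & $\approx$ & $ax+ay$\\
Sim & $\tau(ax+z)$ & $\ll$ & $\tau(ax+ay+z)$\\
Uni & $\tau(x+y)$ & $\ll$ & $\tau x+\tau y$\\
Der & $\tau(ax+ay+z)$ & $\approx$ & $ax+\tau(ay+z)$\\
Uni$_B$ & $\tau\bigl(\sum_{b\in B}(bx_b+by_b)\bigr)$ & $\ll$ & $\tau\bigl(\sum_{b\in B}bx_b\bigr)+\tau\bigl(\sum_{b\in B}by_b\bigr)$\\
Rev$_B$ & $\tau\bigl(s_B+\sum_{c\in A\setminus B}y_c+y\bigr)$ & $\ll$ & $\tau s_B+\sum_{c\in A\setminus B}\tau(cz_c+y_c)+y$\\
P1 & $\tau x$ & $\preccurlyeq$ & $\tau x+y$\\
P2 & $ax$ & $\preccurlyeq$ & $ax+ay$
\end{tabular}
\medskip
\caption{Axioms. In Uni$_B$ and Rev$_B$, $A$ is finite, $B\subseteq A$ and $s_B=\sum_{b\in B}bx_b+z$.}\label{tab:ax}
\end{table}

Define
\[
\begin{array}{l@{\qquad}l}
E_\Cou=\text{A1-4}+\text{T1-4}, & E_\Con=E_\Cou+\text{T5},\\
E_\RS=E_\Cou+\text{Sim}, & E_\SRS=E_\Con+\text{Sim},\\
E_\FT=E_\SRS+\text{Uni}, & E_\R=E_\SRS+\text{Der},\\
E_\Rev=E_\FT+\text{Der}, & E_\RT=E_\SRS+\{\text{Uni}_B\mid B\subseteq A\}.
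\end{array}
\]
Here $E_\RT$ is defined only for finite $A$. If $A$ is finite, $E_\Rev$ also contains Rev$_B$ for all $B\subseteq A$.

\begin{theorem}\label{thm:inf}
Let $X\in\{\RS,\SRS,\RT,\FT,\R,\Rev\}$, with $A$ finite if $X=\RT$. Then $E_X$ is ground-complete for $\equiv_X$, and $E_X+\mbox{\rm P1-2}$ for $\sqsubseteq_X$. If $|A|=\infty$, both are bases.
\end{theorem}

\begin{theorem}\label{thm:fin}
For every $A$, and $X\in\{\Cou,\Con,\Rev\}$, $E_X$ is a basis for $\equiv_X$. Moreover, $E_\Rev+\mbox{\rm P1-2}$ is a basis for $\sqsubseteq_\Rev$. If $|A|=1$, then ${\sqsubseteq_\R}={\sqsubseteq_\Rev}$, so that readiness is finitely based too.
\end{theorem}

We first discuss soundness. T1-4 relate weakly bisimilar terms that agree on stability. The other axioms are verified directly from the definitions, and we only spell out Rev$_B$. Fix a closed instance, and let $\tau p$ be its left-hand side. The right-hand side can perform every transition of $p$, after at most one $\tau$-step. So we need only consider a revival $(\varepsilon,B',c)$ that arises because $p$ itself is stable. If $c=\bullet$, or $c$ is in the menu of the instance of $s_B$, then that instance provides the revival. Otherwise $c\notin B$. Then the instance of $cz_c+y_c$ is stable, and its menu contains $c$ and is included in $\I(p)$.

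The remainder of this section proves completeness.

\subsection{Matchings}

Fix an axiomatization $E\supseteq E_\Cou$. Relations $\approx$ and $\ll$ between terms are now understood to be derivable from $E$. By A1-4, $\ll$ is a preorder, $t\ll u\ll t$ implies $t\approx u$, and a term absorbs a sum if it absorbs all its summands.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $t$ is unstable, then $\tau t\approx t$.
\item If $u\Rightarrow u'$, then $\tau u$ absorbs $\tau u'$ and all summands of $u'$.
\item If $\tau t\ll\sqcap Q$, and $|Q|=1$ or $E$ contains \emph{T5}, then $at\ll\sum_{u\in Q}au$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is T4. If $u\mv{\tau}u_1$, then $u_1\ll\tau u_1\ll u\ll\tau u$ by T2, and the second claim follows by iteration. For the third, T1, T4 and T5 give $\sum_{u\in Q}au\approx a(\sqcap Q)$, by induction on $|Q|$. Now $a(\sqcap Q)\approx a(\tau t+\sqcap Q)$, which absorbs $at$ by T3. \qed
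\end{proof}

\begin{definition}[Matching]\rm
Let $\lhd$ be a relation on terms. A pair $(t,u)$ is \emph{step-matched} if
\begin{itemize}
\item each variable summand of $t$ is in $L(u)$; and
\item whenever $t\mv{a}t'$, there is a nonempty $Q\subseteq D_a(u)$ with $t'\lhd\sqcap Q$, where $|Q|=1$ unless $E$ contains T5.
\end{itemize}
The relation $\lhd$ is an \emph{$E$-matching} if $t\lhd u$ implies the following.
\begin{description}
\item[M1] If $t\mv{\tau}t'$, then $t'\lhd u$.
\item[M2] $(t,u)$ is step-matched.
\item[M3] If $t$ is stable, there is a stable $r$ with $|r|\leq|u|$ and $\tau r\ll\tau u$ such that $(t,r)$ is step-matched. Moreover, either (i) $(r,t)$ is step-matched, or (ii) $E$ contains Sim and $L(r)=L(t)$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:match}
Let $\lhd$ be an $E$-matching and $t\lhd u$. Then $\tau t\ll\tau u$. If $t$ and $u$ agree on stability, then $t\ll u$.
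\end{lemma}

\begin{proof}
We apply induction on $|t|+|u|$, and within that on the size of $t$.

Consider any step-matched pair $(v,w)$ with $|v|+|w|\leq|t|+|u|$. For a summand $av'$ of $v$ we have $v'\lhd\sqcap Q$ with $Q\subseteq D_a(w)$. Since $|v'|+|{\sqcap}Q|<|t|+|u|$, induction gives $\tau v'\ll\tau(\sqcap Q)\approx\sqcap Q$. So $av'\ll\sum_{w'\in Q}aw'$ by Lem.~\ref{lem:basic}(3). With Lem.~\ref{lem:basic}(2) we obtain:
\begin{quote}
$(*)$ Every summand of $v$ that is not a $\tau$-summand is absorbed by $\tau w$. If $w$ is stable, it is absorbed by $w$.
\end{quote}
We distinguish two cases.
\begin{itemize}
\item $t$ is unstable. By M1 and induction, $\tau u$ absorbs the $\tau$-summands of $t$. By M2 and $(*)$, it absorbs the others. So $\tau t\approx t\ll\tau u$.
\item $t$ is stable. Take $r$ from M3. By $(*)$, $t\ll r$. In case (i) also $r\ll t$, so $\tau t\approx\tau r\ll\tau u$. In case (ii), each summand of $r$ is either a variable summand of $t$, or has the form $ar'$ where $t$ has a summand $at'$. Adding these summands to $t$ one at a time, Sim yields $\tau t\ll\tau(t+r)\approx\tau r\ll\tau u$.
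\end{itemize}
For the second claim, if $t,u$ are unstable, then $t\approx\tau t\ll\tau u\approx u$. If they are stable, apply $(*)$ to $(t,u)$. \qed
\end{proof}

\begin{lemma}\label{lem:finish}
Let $\lhd$ be an $E$-matching, and let $t\lhd u$, where $t$ and $u$ agree on stability.
\begin{enumerate}
\item If also $u\lhd t$, then $E\vdash t\approx u$.
\item If $t$ is unstable or $L(u)\subseteq L(t)$, then $E+\mbox{\rm P1-2}\vdash t\preccurlyeq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lem.~\ref{lem:match}, $t+u\approx u$, which gives the first claim. For the second it suffices to derive $t\preccurlyeq t+u$. Use P1 if $t$ is unstable. Otherwise add the summands of $u$ to $t$ by P2 and A3. \qed
\end{proof}
If $t\sqsubseteq_X u$ is valid, then $t$ and $u$ agree on stability, as one sees by substituting $\nil$ for all variables. So it remains to find matchings that contain the valid inequations.

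\subsection{Ground-Completeness, and Bases if $|A|=\infty$}\label{sec:inf}

We prove Theo.~\ref{thm:inf}.

\begin{proof}
Define $t\lhd u$ by $t^\circ\leq_X u^\circ$. For $X=\RT$ we restrict this relation to closed terms. We show that $\lhd$ is an $E_X$-matching. Let $t\lhd u$.

M1 holds because $t\mv{\tau}t'$ implies $t'^\circ\leq_X t^\circ$. The first part of M2 follows from trace inclusion. For the second part, let $t\mv{a}t'$. If $X=\RS$, then $t'$ is simulated by a term that is reached by $\Rightarrow$ from some $u'\in D_a(u)$, so $t'\lhd\tau u'$. In the other cases take $Q=D_a(u)$. Any observation of $t'$ can be made of $t$ after $a$, hence of $u$ after $a$, and hence of $\sqcap Q$. For $\SRS$ the same argument applies to paths from $t'$ to stable states. So $t'\lhd\sqcap Q$.

For M3, let $t$ be stable. Let $S$ be the set of stable $u'$ with $u\Rightarrow u'$, and put
\[ S_{=}=\{u'\in S\mid L(u')=L(t)\},\qquad S_{\subseteq}=\{u'\in S\mid L(u')\subseteq L(t)\}. \]
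By Lem.~\ref{lem:basic}(2), $\tau u'\ll\tau u$ for all $u'\in S$. We establish M3(ii). In each case $|r|\leq|u|$ will be clear.
\begin{itemize}
\item $X\in\{\RS,\SRS\}$. By definition there is an $r\in S_=$ with $t\lhd r$. By M2, $(t,r)$ is step-matched.

\item $X=\RT$. Let $B=\I(t)$. Since $B$ is a ready trace of $u$, $S_=$ is nonempty. Let $r$ be the sum of $S_=$. By T5, every stable closed term with menu $B$ can be written as $\sum_{b\in B}bp_b$. So repeated use of Uni$_B$ gives $\tau r\ll\tau u$. If $t\mv{a}t'$ and $o$ is a ready trace of $t'$, then $Bao$ is a ready trace of $u$. So $o$ is a ready trace of a member of $D_a(r)$. Hence $t'\lhd\sqcap D_a(r)$.

\item $X=\FT$. Let $B=(A\cup V)\setminus L(t)$. Since $B$ is a failure trace of $u^\circ$, $S_\subseteq$ is nonempty. Let $r$ be its sum. By Uni, $\tau r\ll\tau u$. The failure traces $B\ell\bullet$ for $\ell\in L(t)$ show that $L(r)=L(t)$. As in the previous case, $t\mv{a}t'$ implies $t'\lhd\sqcap D_a(r)$.

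\item $X\in\{\R,\Rev\}$. We first find a stable $r_0$ with
\begin{equation}\label{eq:r0}
L(r_0)=L(t),\qquad |r_0|\leq|u|,\qquad \tau r_0\ll\tau u.
\end{equation}
For $\R$, take any $r_0\in S_=$. For $\Rev$, take the sum of $S_\subseteq$, and argue as for $\FT$ with the revivals $(\varepsilon,B,\bullet)$ and $(\varepsilon,B,\ell)$. Now put
\begin{equation}\label{eq:r}
r=r_0+v,\qquad\text{where}\quad v=\sum_{a\in\I(t)}\;\sum_{u'\in D_a(u)}au'.
\end{equation}
Then $L(r)=L(t)$. By Der and Lem.~\ref{lem:basic}(2), $\tau r\approx\tau r_0+v\ll\tau u$. Since $D_a(u)\subseteq D_a(r)$ for $a\in\I(t)$, M2 implies that $(t,r)$ is step-matched.
\end{itemize}
If $t\lhd u$ and both terms are stable, then $S=\{u\}$, so $L(u)\subseteq L(t)$. Thus Lem.~\ref{lem:finish} applies, to the equivalence as well as to the preorder.

On closed terms $\lhd$ is $\leq_X$, which gives ground-completeness. Suppose that $|A|=\infty$ and $t\leq_X u$ is valid. Replace each variable $x$ by $a_x\nil$, for distinct actions $a_x$ not occurring in $t$ or $u$, as in \cite{Gro90}. Up to a renaming of actions the result is $t^\circ\leq_X u^\circ$. So $t\lhd u$. \qed
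\end{proof}

\subsection{Coupled Simulation and Contrasimulation}

We prove Theo.~\ref{thm:fin} for $X\in\{\Cou,\Con\}$. Fresh actions need not be available, so we encode variables by long chains.

\begin{proof}
Fix $d$ at least the depth of the equation to be derived. Fix also $a_0\in A$ and an injection $n$ from $V$ into the positive integers. Put $\rho(x)=a_0^{(d+1)n(x)}\nil$. For terms of depth at most $d$, define $t\lhd u$ by $\rho(t)\leq_X\rho(u)$. By Lem.~\ref{lem:finish}(1), it suffices to show that $\lhd$ is an $E_X$-matching. Let $t\lhd u$. M1 is clear.

Each completed trace of a term $\rho(v)$ has the form $w$ or $wa_0^{(d+1)n(y)}$, where $w$, respectively $wy$, is a trace of $v^\circ$. If $x$ is a summand of $t$, then $a_0^{(d+1)n(x)}$ is a completed trace of $\rho(t)$, and so of $\rho(u)$. Comparing lengths, we find $x\in L(u)$.

Next let $t\mv{a}t'$. As $|t'|<d$, we have:
\begin{quote}
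$(\dagger)$ No completed trace of $\rho(t')$ has length congruent to $d$ modulo $d+1$.
\end{quote}
After the first step of a chain $\rho(y)$, on the other hand, the remaining length is congruent to $d$.
\begin{itemize}
\item $X=\Cou$. There is a path $\rho(u)\wmv{a}q$ with $\rho(t')\leq_X q$. By $(\dagger)$ and inclusion of completed traces, its $a$-step is not the first step of a chain. So $\rho(u')\Rightarrow q$ for some $u'\in D_a(u)$, and $t'\lhd\tau u'$.
\item $X=\Con$. Let $\rho(t')\wmv{w}p$. There is a path $\rho(u)\wmv{aw}q$ with $q\leq_X p$. For a completed trace $w'$ of $q$, the word $ww'$ is a completed trace of $\rho(t')$. By $(\dagger)$, the first visible step of the path is not the first step of a chain. So $D_a(u)\neq\emptyset$ and $\rho(\sqcap D_a(u))\wmv{w}q$. As $w$ and $p$ were arbitrary, $t'\lhd\sqcap D_a(u)$.
\end{itemize}
This proves M2.

Finally let $t$ be stable. In both semantics, $\rho(u)\Rightarrow q$ for some $q\leq_X\rho(t)$. By taking further $\tau$-steps we may assume that $q$ is stable. The same property applied to $q\leq_X\rho(t)$ gives $\rho(t)\leq_X q$, because $\rho(t)$ is stable. The chains contain no $\tau$, so $q=\rho(r)$ for a stable $r$ with $u\Rightarrow r$. Thus $t\lhd r\lhd t$, and M3(i) follows from M2. \qed
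\end{proof}

\subsection{Revivals if $|A|<\infty$}

Let $A$ be finite. Put $\M(u,w)=\{L(u')\mid u\wmv{w}u',\ u'\text{ stable}\}$.

\begin{definition}[Cover]\rm
A family $\M$ of subsets of $A\cup V$ \emph{covers} a set $L$ if some member of $\M$ is included in $L$, and the union $L_0$ of all such members has these properties:
\begin{itemize}
\item $L\cap A\subseteq L_0$; and
\item if $L_0\neq L$, then for each $c\in A\setminus L$ there is an $M\in\M$ with $c\in M\subseteq L\cup\{c\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cover}
If $t\leq_\Rev u$ is valid, then $\M(u,w)$ covers every $L\in\M(t,w)$.
\end{lemma}

\begin{proof}
Let $t\wmv{w}t'$ with $t'$ stable and $L(t')=L$. We use closed substitutions $\sigma$ that map the variables in $L$ to stable terms and all other variables to unstable terms. Then $\sigma(t')$ is stable. A stable $q$ with $\sigma(u)\wmv{w}q$ is of one of two kinds. Either it is reached by at least one transition inside some $\sigma(y)$. Or $q=\sigma(u')$ with $u\wmv{w}u'$, in which case $M=L(u')$ is in $\M(u,w)$ and $M\cap V\subseteq L$.

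Let $c\in L\cap A$. Map the variables in $L$ to $\nil$, and the others to $\tau\nil$. Then $(w,A\setminus L,c)$ is a revival of $\sigma(t)$, and so of $\sigma(u)$. Its witness $q$ is not $\nil$, so it is of the second kind. This gives an $M$ with $c\in M\subseteq L$.

If $L\cap A=\emptyset$, map the variables in $L$ to $\nil$, and the others to $\tau a^{|w|+1}\nil$. The witness of the revival $(w,A,\bullet)$ is deadlocked, so it is again of the second kind. This gives an $M\subseteq L$. In either case $L_0$ is defined, and it contains $L\cap A$.

Finally suppose there is a variable $x\in L\setminus L_0$, and let $c\in A\setminus L$. Map $x$ to $c\nil$, the other variables in $L$ to $\nil$, and the rest to $\tau\nil$. The revival $(w,A\setminus(L\cup\{c\}),c)$ yields an $M\subseteq L\cup\{c\}$ that contains $c$ or $x$. If $c\notin M$, then $x\in M\subseteq L_0$, a contradiction. So $c\in M$. \qed
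\end{proof}

We can now complete the proof of Theo.~\ref{thm:fin}. For infinite $A$, revivals are covered by Theo.~\ref{thm:inf}.

\begin{proof}
Define $t\lhd u$ to mean that every trace of $t^\circ$ is a trace of $u^\circ$, and that $\M(u,w)$ covers every member of $\M(t,w)$, for all $w\in A^*$. By Lemmas~\ref{lem:traces} and~\ref{lem:cover}, $\lhd$ contains the valid inequations. M1 is clear. M2 holds with $Q=D_a(u)$, because $\M(\sqcap D_a(u),w)=\M(u,aw)$.

For M3, let $t$ be stable, $L=L(t)$ and $B=L\cap A$. By construction (\ref{eq:r}), it suffices to find a stable $r_0$ satisfying (\ref{eq:r0}). Let $s$ be the sum of the stable $u'$ with $u\Rightarrow u'$ and $L(u')\subseteq L$. Then $L(s)=L_0$, and $\tau s\ll\tau u$ by Uni. If $L_0=L$, take $r_0=s$.

Otherwise, for each $c\in A\setminus B$ there is a stable $u_c$ with $u\Rightarrow u_c$ and $c\in L(u_c)\subseteq L\cup\{c\}$. Merging its $c$-summands by T5, we get $u_c\approx cu_c'+v_c$, with $v_c$ stable and $L(v_c)\subseteq L$. Let $Y$ be the sum of the variables in $L$. These are in $L(u)$, so $Y\ll\tau u$. Put $r_0=s+\sum_c v_c+Y$. Then $L(r_0)=L$. Since $s$ has a $b$-summand for each $b\in B$, it is an instance of $s_B$. So Rev$_B$ gives
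\[ \tau r_0\ll\tau s+\sum_c\tau u_c+Y\ll\tau u. \]

Thus $\lhd$ is an $E_\Rev$-matching. If $t\lhd u$ and both terms are stable, then $\{L(u)\}$ covers $L(t)$, so $L(u)\subseteq L(t)$. Lem.~\ref{lem:finish} now yields both bases.

If $A=\{a\}$, the ready pairs $(w,\emptyset)$ and $(w,A)$ correspond to the revivals $(w,A,\bullet)$ and $(w,\emptyset,a)$. The revival $(w,\emptyset,\bullet)$ says that one of these two is present. So ${\sqsubseteq_\R}={\sqsubseteq_\Rev}$. \qed
\end{proof}

\section{Nonexistence of Finite Bases if $|A|<\infty$}\label{sec:neg}

In this section congruences are treated as symmetric precongruences.

\subsection{From Ready Simulation to Failure Traces}\label{sec:ft}

We say that $p$ \emph{stably completes} $w$ if $p\Rightarrow p'$ for a stable $p'$ that has $w$ as a completed trace. Write $p\leq_\SC q$ if $q$ has all completed traces of $p$, and stably completes every word that $p$ stably completes. Then ${\leq_\FT}\subseteq{\leq_\SC}$, because refusal of $\emptyset$ witnesses stability and refusal of $A$ witnesses deadlock.

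Fix $a\in A$ and a finite nonempty $B\subseteq A$. Our argument rests on the following equations, for $n\geq1$. They adapt the family used for concrete failure traces in \cite{CFLN08}.
\[ e_n^B:\quad \tau a^nx\ll u_n,\qquad\text{where}\quad u_n=\tau(a^nx+x)+\sum_{b\in B}\tau a^n(x+b\nil). \]
If $A$ is finite, then $e_n^A$ is valid for $\equiv_\RS$. Indeed, substitute $p$ for $x$. If $p$ is deadlocked, then $a^np=a^np+p$. If $p$ is stable and $b\in\I(p)$, then $p\leq_\RS p+b\nil$. If $p$ is unstable, then $p\leq_\RS p+b\nil$ for every $b$.

Call a term $v$ \emph{$n$-critical} if there is a path $v\Rightarrow v_0\wmv{a^n}v_n$ such that $v_0$ is stable and has no variable summand, and $v_n$ is deadlocked. The term $v_n$ may have variable summands. Clearly $\tau a^nx+u_n$ is $n$-critical and $u_n$ is not.

\begin{lemma}\label{lem:critical}
Let $\sqsubseteq$ be a precongruence contained in $\leq_\SC$. Let $E$ be sound for $\sqsubseteq$, with all its terms of depth less than $n$. If $E\vdash v\preccurlyeq w$ and $v$ is $n$-critical, then so is $w$.
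\end{lemma}

\begin{proof}
It suffices to consider one step, so $v=C[\sigma(t)]$ and $w=C[\sigma(u)]$ for an axiom $t\preccurlyeq u$. Fix a path showing that $v$ is $n$-critical. There are two cases.
\begin{itemize}
\item The hole of $C$ lies below a visible prefix. Consider the outermost one. The step replaces a subterm $bv'$ at depth $0$ by $bw'$, where $v'\sqsubseteq w'$ is valid. This does not affect the stability or the variable summands of the states reachable by $\Rightarrow$. So if the path does not pass through this prefix, it carries over to $w$. If it does, then $b=a$ and $a^{n-1}$ is a completed trace of $v'$. Substituting $\nil$ for all variables, we see that it is a completed trace of $w'$. So $w$ is $n$-critical.

\item The hole lies below $+$ and $\tau$ only. Replace the other arguments of the sums on the way to the hole by fresh variables, and extend $\sigma$ accordingly. This gives $v=\sigma(t_1)$ and $w=\sigma(u_1)$, where $t_1\sqsubseteq u_1$ is valid and $|t_1|,|u_1|<n$.

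Define a closed substitution $\rho$ as follows. In $\sigma(y)$, replace each variable occurrence at depth $0$ by $\tau\nil$, and every other variable occurrence by $\nil$. The result is $\rho(y)$. Then $\rho(t_1)$ is $v$ with each variable occurrence replaced by $\tau\nil$ or $\nil$. All occurrences at depth $0$ in $v$ become $\tau\nil$. Since $|t_1|<n$, all occurrences at depth $n$ or more become $\nil$.

We claim that $v$ is $n$-critical iff $\rho(t_1)$ stably completes $a^n$. A path with trace $a^n$ in $\rho(t_1)$ cannot enter one of the inserted terms $\tau\nil$, as these lie at depth less than $n$ and have no visible action. So such paths correspond to those of $v$. A state at depth $0$ is stable in $\rho(t_1)$ iff its counterpart in $v$ is stable and has no variable summand. A state at depth $n$ is deadlocked iff its counterpart is. This proves the claim.

The same claim holds for $w$ and $\rho(u_1)$. Since $\rho(t_1)\leq_\SC\rho(u_1)$, $w$ is $n$-critical. \qed
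\end{itemize}
\end{proof}

\begin{theorem}\label{thm:ft}
Let $\sqsubseteq$ be a precongruence contained in $\leq_\SC$. If, for some $B$, all equations $e_n^B$ are valid for $\sqsubseteq$, then $\sqsubseteq$ has no basis of bounded depth. In particular, if $|A|<\infty$, then no precongruence between $\equiv_\RS$ and $\leq_\FT$ has a finite basis. This includes $\sqsubseteq_X$ and $\equiv_X$ for $X\in\{\RS,\SRS,\RT,\FT\}$.
\end{theorem}

\begin{proof}
Let $E$ be sound, and let $n$ exceed the depth of its terms. By Lem.~\ref{lem:critical}, $E$ does not derive the valid inequation $\tau a^nx+u_n\preccurlyeq u_n$. \qed
\end{proof}

\subsection{Readiness if $1<|A|<\infty$}

For readiness we use equations of bounded depth with many variables. As in the concrete case \cite{FN04}, they express that one menu is always matched by one of several others. Our choice of these menus has to work for unstable instances as well.

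Fix distinct $a,b\in A$, and put $s=\sum_{c\in A\setminus\{a,b\}}c\nil$. Let $\Pi$ be a finite projective plane whose points are variables. We identify a set of points with its sum. Consider
\[ \tau(s+\Pi)\ll u_\Pi,\qquad\text{where}\quad u_\Pi=\sum_{\ell\text{ a line of }\Pi}\tau(s+\ell). \]
This equation is valid for $\equiv_\R$. Let $\sigma$ be a closed substitution. Every transition of $\sigma(s+\Pi)$ is a transition of some $\sigma(s+\ell)$. If $\sigma(s+\Pi)$ is stable, its menu is already produced by $s$ and at most two points, one for $a$ and one for $b$. These lie on a line $\ell$, and $\sigma(s+\ell)$ is stable with the same menu.

\begin{lemma}\label{lem:pair}
Let $t\leq_\R u$ be valid, with $a,b\notin\I(u)$. Let $t\Rightarrow t'$ with $t'$ stable, and let $y_1,y_2$ be variables in $L(t')$, possibly equal. Then $u\Rightarrow u'$ for a stable $u'$ with $\{y_1,y_2\}\subseteq L(u')\cap V\subseteq L(t')$.
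\end{lemma}

\begin{proof}
Let $\rho(y_1)=a\nil$ and $\rho(y_2)=b\nil$, or $\rho(y_1)=a\nil+b\nil$ if $y_1=y_2$. Map the other variables in $L(t')$ to $\nil$, and all remaining variables to $\tau\nil$. Then $\rho(t')$ is stable, and its menu contains $a$ and $b$. So $\rho(u)\Rightarrow q$ for a stable $q$ with that menu. As $q\neq\nil$, we have $q=\rho(u')$ with $u\Rightarrow u'$. Since $q$ is stable, $u'$ is stable and $L(u')\cap V\subseteq L(t')$. Since $a,b\notin\I(u')$, both $y_1$ and $y_2$ are in $L(u')$. \qed
\end{proof}

\begin{lemma}\label{lem:subspace}
Let $w\leq_\R u_\Pi$ be valid, and let $w\Rightarrow w'$ with $w'$ stable. If $w'$ has at least two variable summands, then its variable summands form a line or all of $\Pi$.
\end{lemma}

\begin{proof}
By Lem.~\ref{lem:traces}, these variables are points. By Lem.~\ref{lem:pair}, with any two of them the whole line through them is included in $L(w')$. A set with this property that contains a line $\ell$ and a point $x\notin\ell$ contains every point, since each line through $x$ meets $\ell$. \qed
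\end{proof}

\begin{theorem}\label{thm:ready}
If $1<|A|<\infty$, then neither $\sqsubseteq_\R$ nor $\equiv_\R$ has a finite basis.
\end{theorem}

\begin{proof}
Let $E$ be finite and sound for $\sqsubseteq_\R$. Choose $k$ such that, for every right-hand side $u$ of an axiom and variable $z$, at most $k$ terms are reachable from $u+z$ by $\Rightarrow$. Take a plane $\Pi$ with more than $k$ lines. Call $v$ \emph{full} if $v\Rightarrow v'$ for a stable $v'$ that has all points as summands. Then $\tau(s+\Pi)+u_\Pi$ is full and $u_\Pi$ is not.

Suppose $E\vdash\tau(s+\Pi)+u_\Pi\preccurlyeq u_\Pi$. We reach a contradiction by showing that each step of the derivation preserves fullness. Consider a step from $v=C[\sigma(t)]$ to $w=C[\sigma(u)]$, and let $v'$ witness that $v$ is full. By soundness, $w\leq_\R u_\Pi$ is valid.

If the hole lies below a visible prefix, then $w$ is clearly full. Otherwise, let $\sigma(t)+r$ be the argument of the innermost $\tau$ above the hole, or $v$ itself if there is no such $\tau$. Every larger subterm of $v$ that contains the hole is unstable. So either $w\Rightarrow v'$, and we are done, or $\sigma(t)+r\Rightarrow v'$. In the latter case put $t_1=t+z$, $u_1=u+z$ and $\sigma(z)=r$, for a fresh variable $z$. Then $t_1\leq_\R u_1$ is valid, $\sigma(t_1)\Rightarrow v'$ and $w\Rightarrow\sigma(u_1)$. Moreover, $\I(u_1)\subseteq\I(w)\subseteq A\setminus\{a,b\}$. There are two cases.
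\begin{itemize}
\item $v'$ is reached by at least one $\tau$-step inside $\sigma(y)$, for some $y\in L(t_1)$. By Lem.~\ref{lem:traces}, $y\in L(u_1)$. So $w\Rightarrow v'$.

\item $v'=\sigma(t')$ with $t_1\Rightarrow t'$. Then $t'$ is stable, and so is $\sigma(y)$ for each variable $y\in L(t')$. Given a line $\ell$, take distinct points $x_1,x_2\in\ell$. There are variables $y_1,y_2\in L(t')$ such that $x_i$ is a summand of $\sigma(y_i)$. Let $u'_\ell$ be the term that Lem.~\ref{lem:pair} provides for $t_1,u_1,t',y_1,y_2$. Then $\sigma(u'_\ell)$ is stable, is reachable from $w$ by $\Rightarrow$, and has the summands $x_1$ and $x_2$. By Lem.~\ref{lem:subspace}, its variable summands form $\ell$ or $\Pi$. There are more than $k$ lines, so two of them have the same $u'_\ell$. For this term the variable summands form $\Pi$. Hence $w$ is full.
\end{itemize}
So $E$ fails to derive an inequation that is valid for $\equiv_\R$. This proves both claims. \qed
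\end{proof}

\section{Linking Concrete and Weak Semantics}\label{sec:link}

\subsection{Lifting Negative Results}

Let $\sqsubseteq$ be any precongruence for BCCS$(A)$ that satisfies A1-4, and let $\sqsubseteq_c$ be its restriction to closed BCCSP$(A)$ terms. Validity for $\sqsubseteq_c$ refers to $\tau$-free closed instances only.

Fix a class $\Obs$ of \emph{observable} terms, consisting either of all terms or of the stable ones. We remove the $\tau$'s from a term $t$ by giving it an $a$-transition for each weak transition $t\wmv{a}t'$ with $t'\in\Obs$. If $\Obs$ consists of all terms, this is the usual saturation. The result $t^\flat$ is defined together with two finite sets $N(t)$ and $N^*(t)$ of BCCSP terms:
\[
\begin{array}{l@{\qquad}l}
\nil^\flat=\nil,\quad x^\flat=x, & N(\nil)=N(x)=\emptyset,\\
(t+u)^\flat=t^\flat+u^\flat, & N(t+u)=N(t)\cup N(u),\\
(\tau t)^\flat=t^\flat, & N(\tau t)=N^*(t),\\
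(at)^\flat=\sum_{v\in N^*(t)}av, & N(at)=\emptyset.
\end{array}
\]
Here $N^*(t)=N(t)\cup\{t^\flat\}$ if $t\in\Obs$, and $N^*(t)=N(t)$ otherwise. Three properties follow by induction. The set $N(t)$ is empty iff $t$ is stable. Each $v\in N(t)$ satisfies $v+t^\flat=t^\flat$. If $t$ is $\tau$-free, then $t^\flat=t$.

We call $\sqsubseteq$ \emph{$\flat$-compatible} if, for one of the two choices of $\Obs$, $p\sqsubseteq q$ implies $p^\flat\sqsubseteq q^\flat$. This holds, for instance, whenever $\sqsubseteq$ is obtained by applying $\sqsubseteq_c$ to the weak transitions $\wmv{a}$ and adding root conditions. We also need the possible worlds law
\[ \text{PW}\qquad a(bx+by+z)\approx a(bx+z)+a(by+z), \]
which is valid for concrete ready traces and all coarser semantics \cite{Gla01}.

\begin{theorem}\label{thm:link}
Let $\sqsubseteq$ be $\flat$-compatible, and let $E$ be sound for $\sqsubseteq$. There is an axiomatization $E^\flat$ over \emph{BCCSP}$(A)$ that is sound for $\sqsubseteq_c$ and derives every $\tau$-free inequation derivable from $E$. Moreover:
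\begin{enumerate}
\item if the terms in $E$ have bounded depth, then so do those in $E^\flat$;
\item if $E$ is finite and \emph{PW} is valid for $\sqsubseteq_c$, then $E^\flat$ can be chosen finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E^+$ consist of the axioms $t\preccurlyeq u$ of $E$, together with $a(t+z)\preccurlyeq a(u+z)$ for $a\in A$ and a fresh variable $z$. These are all valid.

\smallskip\noindent\emph{Step 1: contexts.} We show that it suffices to construct a sound $E^\flat$ such that
\begin{equation}\label{eq:inst}
E^\flat\vdash\sigma(t)^\flat\preccurlyeq\sigma(u)^\flat\qquad\text{for all $t\preccurlyeq u$ in $E^+$ and all $\sigma$.}
\end{equation}
Write $v\preceq w$ if $E^\flat$ derives $v^\flat\preccurlyeq w^\flat$, as well as $(a(v+r))^\flat\preccurlyeq(a(w+r))^\flat$ for all $a$ and $r$. This is a preorder, and it is clearly preserved by $+$. It is also preserved by prefixing. Indeed, $(bv)^\flat=(b(v+\nil))^\flat$ and $(\tau v)^\flat=v^\flat$, and
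\begin{align*}
(a(bv+r))^\flat&=\textstyle\sum_{r'\in N(r)}ar'+\bigl[a((bv)^\flat+r^\flat)\bigr],\\
(a(\tau v+r))^\flat&=\textstyle\sum_{r'\in N(r)}ar'+(av)^\flat+\bigl[a(v^\flat+r^\flat)\bigr].
\end{align*}
The bracketed summands are present iff $bv+r\in\Obs$, respectively $\tau v+r\in\Obs$, and this does not depend on $v$. By (\ref{eq:inst}), $\preceq$ contains all instances of the axioms of $E$. So $E\vdash v\preccurlyeq w$ implies $E^\flat\vdash v^\flat\preccurlyeq w^\flat$, as required.

\smallskip\noindent\emph{Step 2: bounded depth.} Let $t\preccurlyeq u$ be in $E^+$. Let $k$ assign a natural number to each of its variables, and put
\[ \theta_k(x)=x_0+\tau x_1+\cdots+\tau x_{k(x)}, \]
with distinct fresh variables. Let $E^\flat$ consist of A1-4 and all inequations
\begin{equation}\label{eq:flat}
\theta_k(t)^\flat\preccurlyeq\theta_k(u)^\flat.
\end{equation}
Their depth exceeds that of $E$ by at most one. For a $\tau$-free substitution $\pi$ we have $\pi(v^\flat)=\pi(v)^\flat$. So (\ref{eq:flat}) is valid for $\sqsubseteq_c$, by $\flat$-compatibility.

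Given $\sigma$, let $k(x)=|N(\sigma(x))|$. Let $\pi$ map $x_0$ to $\sigma(x)^\flat$, and $x_1,\ldots,x_{k(x)}$ to the members of $N(\sigma(x))$. Then $\pi(\theta_k(x))$ and $\sigma(x)$ have the same values of $(\cdot)^\flat$ and $N$. The recursion depends only on these values. Hence $\sigma(t)^\flat\preccurlyeq\sigma(u)^\flat$ is the $\pi$-instance of (\ref{eq:flat}). This proves (\ref{eq:inst}) and the first claim.

\smallskip\noindent\emph{Step 3: finiteness.} Suppose that $E$ is finite and PW is valid. For a $\tau$-free context $C$ and a finite nonempty set $Q$ of BCCSP terms,
\begin{equation}\label{eq:lin}
\text{PW}\vdash C\Bigl[\sum_{v\in Q}bv\Bigr]\approx\sum_{v\in Q}C[bv].
\end{equation}
This follows by induction on the depth of the hole. At depth $0$ it holds by A1-4. If $C=C'[a([\,]+r)]$, then PW rewrites $a(\sum_v bv+r)$ to $\sum_v a(bv+r)$, and induction applies to $C'$.

Now fix $t\preccurlyeq u$ in $E^+$ and $\sigma$. Let $Z$ be the set of variables $x$ of this inequation for which $\sigma(x)$ is unstable. When the recursion computes $\sigma(t)^\flat$, it uses the nonempty sets $N(\sigma(x))$, $x\in Z$, in only three ways. It forms unions, it tests unions for emptiness, and it forms sums $\sum_{v\in N(\sigma(x))}av$. So $\sigma(t)^\flat$ is a $\tau$-free context whose holes are filled with such sums. The context is determined by $t$, $Z$ and the terms $\sigma(x)^\flat$. Its number of holes depends only on $t$ and $Z$. Let $K\geq1$ bound this number, for both sides of all axioms of $E^+$ and all $Z$.

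Let $S$ range over the families of nonempty sets $S_x\subseteq N(\sigma(x))$, $x\in Z$, with $|S_x|\leq K$. Put $\sigma_S(x)=\sigma(x)^\flat+\sum_{v\in S_x}\tau v$ for $x\in Z$, and $\sigma_S(x)=\sigma(x)^\flat$ otherwise. Then $\sigma_S(t)^\flat$ is the same context, with $S_x$ in place of $N(\sigma(x))$.

Apply (\ref{eq:lin}) to each hole in turn. This rewrites $\sigma(t)^\flat$ to the sum, over all ways of choosing one summand in each hole, of the resulting terms. It rewrites $\sigma_S(t)^\flat$ to the sum over those choices that stay within $S$. Every choice stays within some $S$, as there are at most $K$ holes. Therefore
\[ \text{PW}\vdash\sigma(t)^\flat\approx\sum_S\sigma_S(t)^\flat, \]
and likewise for $u$. By Step 2, each $\sigma_S(t)^\flat\preccurlyeq\sigma_S(u)^\flat$ is an instance of (\ref{eq:flat}) with all $k(x)\leq K$. So A1-4, PW and these finitely many inequations satisfy (\ref{eq:inst}). The construction commutes with the instantiation of action variables, so it also gives a finite result if $|A|=\infty$. \qed
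\end{proof}

If $\sqsubseteq$ is a congruence and $E$ is equational, then $E^\flat$ is equational too.

\begin{corollary}\label{cor:lift}
Let $\sqsubseteq$ be $\flat$-compatible. If $\sqsubseteq_c$ has no ground-complete axiomatization of bounded depth, then $\sqsubseteq$ has none. If \emph{PW} is valid for $\sqsubseteq_c$ and $\sqsubseteq_c$ has no finite ground-complete axiomatization, then $\sqsubseteq$ has none. Both statements also hold for bases, provided that the inequations valid for $\sqsubseteq_c$ remain valid for $\sqsubseteq$.
\end{corollary}

Our first application is the remaining case of Theo.~\ref{thm:main}.

\begin{corollary}\label{cor:rt}
If $|A|=\infty$, then neither $\equiv_\RT$ nor $\sqsubseteq_\RT$ has a finite ground-complete axiomatization.
\end{corollary}

\begin{proof}
Let $\Obs$ consist of the stable terms. The ready traces of $p^\flat$ without $\bullet$ are the sequences $\I(p)a_1B_1\cdots a_nB_n$ such that $\bullet a_1B_1\cdots a_nB_n$ is a ready trace of $p$ and no $B_i$ is $\bullet$. They determine all ready traces of $p^\flat$. So $\equiv_\RT$ is $\flat$-compatible. Blom, Fokkink and Nain \cite{BFN03} proved that concrete ready trace equivalence has no finite ground-complete axiomatization over BCCSP$(A)$ if $|A|=\infty$. Now apply Cor.~\ref{cor:lift}.

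For the preorder we use the algorithm of \cite{CFG08b} (see \cite[Theo.~4]{CFG08}). It turns a finite ground-complete axiomatization of a precongruence into one of its kernel. It requires that the precongruence contains the strong ready simulation preorder, satisfies T2, and implies inclusion of weak initial actions, $\tau$ included. The preorder $\sqsubseteq_\RT$ meets these conditions. \qed
\end{proof}

In the second application menus are observed in all states, as in the definition of weak failures in \cite{CFG08}. Let $\equiv$ be the largest congruence that only relates terms with the same sets $\{(w,\I(p'))\mid p\wmv{w}p'\}$.

\begin{corollary}
If $1<|A|<\infty$, then $\equiv$ has no finite basis.
\end{corollary}

\begin{proof}
Let $\Obs$ consist of all terms, and let $\sim$ be concrete readiness equivalence. The pairs above are the ready pairs of $p^\flat$. By the computation in Step 1, $p\equiv q$ iff $p^\flat\sim q^\flat$ and $(a(p+r))^\flat\sim(a(q+r))^\flat$ for all $a$ and closed $r$.

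Let $t\approx u$ be $\tau$-free and valid for $\sim$, and let $\sigma$ be a closed BCCS substitution. The ready pairs of $\sigma(t)^\flat$ are of two kinds. First, there are those of the instance of $t$ under $x\mapsto\sigma(x)^\flat$. Second, there are the pairs $(ww',B)$ such that $w\neq\varepsilon$, $wx$ is a trace of $t^\circ$, and $(w',B)$ is a ready pair of a member of $N(\sigma(x))$. The proof of Lem.~\ref{lem:traces} uses only $\tau$-free substitutions, so $t^\circ$ and $u^\circ$ have the same traces. Hence $\sigma(t)^\flat\sim\sigma(u)^\flat$. The same argument applies to $a(t+z)\approx a(u+z)$. So $t\approx u$ is valid for $\equiv$.

In particular, $\equiv$ restricts to $\sim$ and is $\flat$-compatible. Since $\sim$ has no finite basis if $1<|A|<\infty$ \cite{FN04,CFLN08}, Cor.~\ref{cor:lift} applies. \qed
\end{proof}

\subsection{Finite Bases Do Not Lift}

Define $\sqsubseteq_\SC$ and $\equiv_\SC$ from the preorder $\leq_\SC$ of Sec.~\ref{sec:ft}, by adding the root condition of Sec.~\ref{sec:prelim}. One checks directly that $\sqsubseteq_\SC$ is a precongruence. It contains $\equiv_\RS$, and hence rooted weak bisimilarity.

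\begin{theorem}\label{thm:nolift}
For every $A$, the congruence $\equiv_\SC$ has no finite basis, while its restriction to \emph{BCCSP}$(A)$ has one. If $|A|=1$, the same is true of $\equiv_\FT$ and $\equiv_\RT$.
\end{theorem}

\begin{proof}
All these restrictions are completed trace equivalence, which has a finite basis for every alphabet \cite{Gro90}. The equations $e_n^{\{a\}}$ are valid for $\equiv_\SC$. Namely, if $p$ is deadlocked, then $a^np=a^np+p$, and otherwise every completed trace of $p$ is one of $p+a\nil$. Now apply Theo.~\ref{thm:ft}. \qed
\end{proof}

So the translation of \cite{CFG15} cannot be extended to all semantics, not even to those in the spectrum. For $|A|\geq2$, however, we can compare Tab.~\ref{tab:main} with the concrete classification \cite{CFLN08,CFG15}, which contains the restrictions of all its rows except revivals.

\begin{corollary}
Let $|A|\geq2$, and consider a congruence in \emph{Tab.~\ref{tab:main}} other than revivals. It has a finite basis over \emph{BCCS}$(A)$ if and only if its restriction has one over \emph{BCCSP}$(A)$. The same holds for finite ground-complete axiomatizations.
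\end{corollary}

The agreement observed in \cite{CFG08} for failures and impossible futures thus extends across the spectrum when there are at least two actions, although by Theo.~\ref{thm:nolift} it is not a property of weak semantics in general.

\end{document}
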